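# Sharp multi-frequency lemmas

Claude

*Autonomous unpublished manuscript*

**Abstract.** Guo and Zorin-Kranich proved a variable coefficient multi-frequency lemma with loss $(\log N)^{\eta+1}$ in the number $N$ of frequencies. We show that under the same hypotheses the optimal loss is $(\log N)^{\eta+1}/\sqrt{\log\log N}$. For operators satisfying jump inequalities, the optimal loss is $\log N$. We also determine the order of the constant in Bourgain's logarithmic lemma for arbitrary frequencies: it is $\log N$, and the same upper bound holds for the endpoint jump inequality.

## 1. Introduction

For a path $c=(c_t)$ in a Hilbert space, let $V^q(c)$ be its $q$-variation seminorm; $V^\infty$ is the diameter. Let $J_\lambda(c)$ be the largest number of pairs $s_1<t_1\le s_2<t_2\le\cdots$ with $|c_{t_i}-c_{s_i}|>\lambda$. Throughout, $e(x)=e^{2\pi ix}$, $\mathbb T=\mathbb R/\mathbb Z$, $2<q\le\infty$, and
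$$L=\log(16N),\qquad \kappa=\frac q{q-2}\quad(\kappa=1\text{ if }q=\infty).$$

### The setting of Guo and Zorin-Kranich

Fix a smooth $\chi_0:\mathbb R^n\to[0,1]$, supported in $[-1,1]^n$ and equal to $1$ on $[-\frac12,\frac12]^n$. For an invertible linear contraction $\Theta$, put $\chi=\chi_0\circ\Theta^{-1}$, $U=\Theta[-\frac12,\frac12]^n$ and $\phi=\check\chi|_{\mathbb Z^n}$. Implicit constants may depend on $n$ and $\chi_0$.

Let $f_1,\dots,f_N\in\ell^2(\mathbb Z^n)$ and $g_1,\dots,g_N:\mathbb Z^n\to\mathbb C$ satisfy
$$\operatorname{supp}\hat f_j\subset U,\qquad \Big\|\phi(y)\sum_jv_jg_j(x+y)\Big\|_{\ell^2_y}\le A_1|U|^{1/2}|v|\quad(x\in\mathbb Z^n,\ v\in\mathbb C^N).\tag{1.1}$$
Let $(T_t)$ be a finite ordered family of bounded translation invariant linear operators on $\ell^2(\mathbb Z^n)$. Write
$$\mathcal V_q=\Big\|V^q\Big(\sum_jg_j\,T_tf_j\Big)\Big\|_2,\qquad\|\mathbf f\|=\Big(\sum_j\|f_j\|_2^2\Big)^{1/2}.$$
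Let $B_r$ be the best constant in $\|V^r(T_tf)\|_2\le B_r\|f\|_2$.

### Previous results

The main theorem of [GZ] says that if (1.1) holds and, for some $\eta>0$,
$$B_r\le C_1(r-2)^{-\eta}\qquad(2<r<3),\tag{1.2}$$
then $\mathcal V_q\lesssim(\kappa L)^{\eta+1}C_1A_1\|\mathbf f\|$. I know of no later improvement. See [FKMS] for a recent use of such estimates.

The model case is Bourgain's lemma. For a nonempty $\Lambda\subset\mathbb R^n$ with $\#\Lambda\le N$, let $\Pi_k$, $k\in\mathbb Z$, be the Fourier projection onto $\{\xi:\operatorname{dist}(\xi,\Lambda)\le2^{-k}\}$.

- Bourgain [B] proved $\|\sup_k|\Pi_kf|\|_2\lesssim L^2\|f\|_2$ on $\mathbb R$. Variational versions are developed in [NOT, Kr1, Z1, Kr2]. The factor $\kappa^2L^2$ still appears in the recent variant [FK, §7].
- Lépingle's inequality holds with $\eta=1/2$ by [Z2]. Inserting this in the known argument gives $L^{3/2}$, the best bound I can extract from the literature for arbitrary frequencies. Rational frequencies with a controlled common denominator admit other methods [La].
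- Bourgain, Kostyukovsky and Olevskiĭ [BKO] proved the lower bound $L^{1/4}$ using rearranged trigonometric sums. Their approach, combined with Karagulyan's later theorem [Ka], gives the lower bound $L$.

### New results

**Theorem 1.** *(a) Assume (1.1) and let $r=2+1/(\kappa L)$. Then*
$$\mathcal V_q\lesssim\frac{\kappa L}{\sqrt{\log L}}\,B_rA_1\|\mathbf f\|.$$
*In particular, under the hypotheses (1.1) and (1.2) of [GZ],*
$$\mathcal V_q\lesssim\frac{(\kappa L)^{\eta+1}}{\sqrt{\log L}}\,C_1A_1\|\mathbf f\|.$$

*(b) For every $\eta>0$ and all large $N$ there is an example on $\mathbb Z$, with at most $N$ characters $g_j$ and with $A_1,C_1\lesssim1$, such that $\mathcal V_\infty\gtrsim_\eta L^{\eta+1}(\log L)^{-1/2}\|\mathbf f\|>0$.*

For the classical operators the gain is a power of $L$. Consider the weak jump inequality
$$|\{J_\lambda(T_tf)\ge s\}|\le\Big(\frac{B\|f\|_p}{\lambda\sqrt s}\Big)^p\qquad(\lambda,s>0,\ f\in L^2\cap L^p).\tag{1.3}$$
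It follows from the strong jump inequality $\sup_\lambda\|\lambda J_\lambda(T_tf)^{1/2}\|_p\le B\|f\|_p$. The latter holds for all $1<p<\infty$ for the Cesàro averages on $\mathbb Z$ [JKRW], and for convolution with the dyadic dilates of a function in $C_c^\infty(\mathbb R^n)$ [JSW, Theorem 1.1]. These are the only non-textbook results used in the proofs.

**Theorem 2.** *(a) Assume (1.1), and assume (1.3) for two exponents $1\le p_0<2<p_1<\infty$. Then*
$$\mathcal V_q\lesssim_{p_0,p_1}\kappa L\,BA_1\|\mathbf f\|.$$
*(b) The factor $L$ is optimal, already for $q=\infty$, Cesàro averages and characters $g_j$.*

For Bourgain's projections we need no separation of the frequencies, and we reach the endpoint. Let $\ell_q$ be the $L^2$ norm of $f\mapsto V^q(\Pi_kf)$ when $\Lambda=\{0\}$. We have $1\le\ell_q\lesssim\kappa$; see Section 5.

**Theorem 3.** *(a) For every $\Lambda\subset\mathbb R^n$ with $\#\Lambda\le N$,*
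$$\Big\|\sup_k|\Pi_kf|\Big\|_2+\sup_{\lambda>0}\|\lambda J_\lambda(\Pi_kf)^{1/2}\|_2\lesssim L\|f\|_2,\qquad\|V^q(\Pi_kf)\|_2\lesssim(L+\ell_q)\|f\|_2.$$
*(b) The maximal and variational bounds are optimal, uniformly in $N$ and $q$.*

As explained above, Theorem 3(b) is essentially a consequence of [BKO, Ka]; we include a short proof. I do not claim optimality of the jump bound, or of the dependence on $q$ in Theorems 1 and 2.

## 2. Preliminaries

Let $\mathcal D_k$ be the set of dyadic subintervals of $[0,1]$ of length $2^{-k}$. Write $h_I$ for the increment of $h$ over $I$. An interval with dyadic endpoints is a union of non-overlapping dyadic intervals, at most two of each length. This gives the standard inequality (cf. [LL])
$$V^p(h)\le2\sum_{k=0}^K\Big(\sum_{I\in\mathcal D_k}|h_I|^p\Big)^{1/p}\qquad(2\le p\le\infty)\tag{2.1}$$
for $h$ defined on $2^{-K}\mathbb Z\cap[0,1]$. It holds with $K=\infty$ for continuous $h$ on $[0,1]$.

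If a path $h$ consists of consecutive blocks $h^{(i)}$, each starting at the value $0$, then
$$V^p(h)\le3\Big(\sum_iV^p(h^{(i)})^p\Big)^{1/p},\qquad J_\lambda(h)\le3\sum_iJ_{\lambda/2}(h^{(i)}).\tag{2.2}$$
Indeed, bound an increment between different blocks by $|h_s|+|h_t|$. Each block contains at most one left and one right endpoint of such increments. We also use $J_{\lambda+\mu}(h+h')\le J_\lambda(h)+J_\mu(h')$.

Call a map $g$ from a measure space to $\mathbb C^N$ *Bessel* if $\|\langle v,g\rangle\|_2\le|v|$ for all $v\in\mathbb C^N$. Summing over an orthonormal basis gives
$$\|Pg\|_2\le\sqrt{\operatorname{rank}P}\tag{2.3}$$
for every orthogonal projection $P$. For a finite path $c$ in $\mathbb C^N$, define the seminorm
$$\Gamma_q(c)=\sup_{g\text{ Bessel}}\|V^q(\langle c_t,g\rangle)\|_2.$$
The next lemma is the uncertainty principle step of [B, GZ].

**Lemma 4.** *Assume (1.1) and put $c_t(x)=(T_tf_j(x))_{j\le N}$. Then $\mathcal V_q\lesssim A_1\|\Gamma_q(c(x))\|_{\ell^2_x}$.*

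*Proof.* We have $\phi(y)=|U|\check\chi_0(\Theta^Ty)$. Choose $0<\delta\le1$ with $|\check\chi_0|\ge1/2$ on $[-\delta,\delta]^n$. Partition $\mathbb Z^n$ into the cells
$$D_z=\{y:\Theta^Ty\in\delta(z+[0,1)^n)\},\qquad z\in\mathbb Z^n.$$
Since $\Theta$ is a contraction, comparing volumes gives $\#D_z\lesssim|U|^{-1}$. Applying (1.1) at a point of $x+D_z$ gives
$$|U|\sum_{y\in D_z}\Big|\sum_jv_jg_j(x+y)\Big|^2\le4A_1^2|v|^2.$$

There is a $\psi$ with $f_j=\psi*f_j$ and $|\psi|\lesssim|U|(1+|z|)^{-n-1}$ on $D_z$. If the integer translates of $\chi$ do not overlap, take $\psi=\phi$. In general take the inverse Fourier transform of $\chi\cdot h(\sum_k\chi(\cdot+k))$, where $h$ is smooth and $h(s)=1/s$ for $s\ge1$. After rescaling by $\Theta$, this function has uniformly bounded derivatives, because $\Theta^{-1}\mathbb Z^n$ is $1$-separated.

Summing over cells, we obtain
$$\|\psi\|_1\lesssim1,\qquad\sum_y|\psi(y)|\Big|\sum_jv_jg_j(x+y)\Big|^2\lesssim A_1^2|v|^2.$$
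Now use $T_tf_j=\psi*T_tf_j$, Cauchy–Schwarz and a translation in $x$:
$$\mathcal V_q^2\lesssim\sum_x\sum_y|\psi(y)|\,V^q\Big(\sum_jg_j(x+y)T_tf_j(x)\Big)^2\lesssim A_1^2\sum_x\Gamma_q(c(x))^2.\qquad\square$$

Below, $\gamma$ is a standard complex Gaussian vector in $\mathbb C^N$. Thus $\mathbb P(|\langle v,\gamma\rangle|^2>u)=e^{-u}$ for unit vectors $v$. By linearity,
$$\langle c_t(x),\gamma\rangle=T_tf_\gamma(x),\qquad f_\gamma=\sum_j\bar\gamma_jf_j,\qquad\mathbb E\|f_\gamma\|_2^2=\|\mathbf f\|^2.\tag{2.4}$$

## 3. Proof of Theorem 1(a)

By Lemma 4 and (2.4), it suffices to prove the following.

**Proposition 5.** *For every finite path $c$ in $\mathbb C^N$ and $r=2+1/(\kappa L)$,*
$$\Gamma_q(c)\lesssim\frac{\kappa L}{\sqrt{\log L}}\big(\mathbb E\,V^r(\langle c_t,\gamma\rangle)^2\big)^{1/2}.$$

We split each dyadic increment into a part in the span of a few coarser increments and an orthogonal remainder. The first part is negligible because the span has small dimension. The remainders give independent Gaussians, which enlarge the variation as in the law of the iterated logarithm. For Brownian motion, this last mechanism goes back to Taylor [T].

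*Proof.* Normalize $\mathbb E\,V^r(\langle c_t,\gamma\rangle)^2=1$. Since $r\ge2$, Minkowski's inequality gives $V^r(c)\le1$.

**Step 1: parametrization.** Put $\tau(t)=V^r((c_s)_{s\le t})^r\in[0,1]$. Then $|c_t-c_s|^r\le\tau(t)-\tau(s)$ for $s<t$. Define $b(\tau(t))=c_t$, interpolate linearly, and extend by a constant to $[0,1]$. Splitting an interval at the first and last nodes that it contains gives
$$|b_I|\le3|I|^{1/r}.\tag{3.1}$$

For $u\in(0,1)$, round each $s$ to the preceding or following node according as its relative position between them is at most $u$ or exceeds $u$. Averaging over $u$ expresses $b$ as an average of monotone reparametrizations of $c$. Hence
$$\mathbb E\,V^r(\langle b,\gamma\rangle)^2\le1.\tag{3.2}$$

Set $M=\lceil\sqrt L\rceil$, $m=\lceil4\kappa\rceil M$ and $K=mM$. Then $4\kappa L\le K\le20\kappa L$, and
$$\frac12-\frac1q=\frac1{2\kappa},\qquad\frac1r-\frac1q\ge\frac1{4\kappa},\qquad2^{K(1/2-1/r)}\le32.\tag{3.3}$$
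Fix a Bessel map $g$. By (2.1), it suffices to bound
$$\sum_{k\ge0}\Big\|\Big(\sum_{I\in\mathcal D_k}|\langle b_I,g\rangle|^q\Big)^{1/q}\Big\|_2.\tag{3.4}$$
By (2.3) and (3.1), the terms with $k\ge K$ contribute at most
$$3\sqrt N\sum_{k\ge K}2^{-k/(4\kappa)}\lesssim\kappa\sqrt N\,2^{-L}\le\kappa.$$

**Step 2: projection onto ancestors.** For $I\in\mathcal D_k$ with $k<K$, let $\mathcal A(I)$ be the set of its ancestors in generations $k-m,k-2m,\ldots\ge0$. There are fewer than $M$ of them. Let $P_I$ be the orthogonal projection onto $\operatorname{span}\{b_{I'}:I'\in\mathcal A(I)\}$, and write
$$b_I=P_Ib_I+w_I.$$

For $k<m$ we have $P_I=0$. For $k\ge m$, the $2^m$ intervals $I\in\mathcal D_k$ inside a given $I'\in\mathcal D_{k-m}$ share one projection $P$. Therefore
$$\Big(\sum_{I\subset I'}|\langle P_Ib_I,g\rangle|^q\Big)^{1/q}\le3\cdot2^{m/q-k/r}|Pg|.$$
Sum over $I'$ in $\ell^2$, and use (2.3) and (3.3):
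$$\Big\|\Big(\sum_{I\in\mathcal D_k}|\langle P_Ib_I,g\rangle|^q\Big)^{1/q}\Big\|_2\le3\cdot2^{m/q-k/r+(k-m)/2}\sqrt M\lesssim2^{-m/(2\kappa)}\sqrt M\le4^{-M}\sqrt M.$$
These parts contribute $O(K4^{-M}\sqrt M)=O(\kappa)$ to (3.4).

By the Bessel property and Cauchy–Schwarz, the $w_I$ contribute at most
$$\sqrt K\Big(\sum_{k<K}\sum_{I\in\mathcal D_k}|w_I|^2\Big)^{1/2}.\tag{3.5}$$

**Step 3: selection of large increments.** Fix a residue class modulo $m$. Let $\mathcal I$ be the set of dyadic intervals whose generation $k<K$ lies in this class. For $I\in\mathcal I$ define the events
$$E_I=\{|\langle w_I,\gamma\rangle|^2>|w_I|^2\log(2M)\},\qquad F_I=\bigcap_{I'\in\mathcal A(I)}E_{I'}^c.$$
The event $E_I$ has probability $1/(2M)$ if $w_I\ne0$, and is empty otherwise. Hence $\mathbb P(F_I)\ge1/2$.

For $I'\in\mathcal A(I)$, the vector $w_{I'}$ lies in the range of $P_I$. Thus $F_I$ and $\langle P_Ib_I,\gamma\rangle$ depend only on $P_I\gamma$, which is independent of $\langle w_I,\gamma\rangle$. Also $\mathbb E\,1_{E_I}\langle w_I,\gamma\rangle=0$ by symmetry. So the cross term vanishes when we expand the square, and
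$$\mathbb E\,1_{E_I\cap F_I}|\langle b_I,\gamma\rangle|^2\ge\mathbb P(F_I)\,\mathbb E\,1_{E_I}|\langle w_I,\gamma\rangle|^2\ge\frac{\log(2M)}{4M}|w_I|^2.$$

For each $\gamma$, the intervals $I\in\mathcal I$ for which $E_I\cap F_I$ occurs do not overlap, and there are at most $2^K$ of them. Hölder's inequality gives
$$\sum_{I\in\mathcal I}1_{E_I\cap F_I}|\langle b_I,\gamma\rangle|^2\le2^{K(1-2/r)}V^r(\langle b,\gamma\rangle)^2.$$
Taking expectations and using (3.2) and (3.3), we get $\sum_{I\in\mathcal I}|w_I|^2\lesssim M/\log(2M)$.

There are $m$ residue classes. Therefore (3.5) is $O(K/\sqrt{\log(2M)})=O(\kappa L/\sqrt{\log L})$. $\square$

## 4. Proof of Theorem 2(a)

By Lemma 4, it suffices to prove
$$\|\Gamma_q(c(x))\|_{L^2_x}\lesssim_{p_0,p_1}\kappa L\,B\|\mathbf f\|.\tag{4.1}$$
The proof uses only linearity and (1.3), so it also applies on $\mathbb R^n$. Normalize $B=1$. For $s>0$ define
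$$\sigma_s(c)=\sup\{\lambda>0:J_\lambda(c)\ge s\},\qquad\sup\emptyset=0.$$
The point is to organize the chaining by the number of jumps rather than by their size.

**Step 1: chaining.** This step follows [B, Z1]. Let $c^{(i)}$ start at the initial value of $c$ and be reset to $c_t$ whenever its current value differs from $c_t$ by more than $2^i$. It is reset at most $J_{2^i}(c)$ times. It is constant for large $i$ and equals $c$ for very negative $i$.

The path $c^{(i)}-c^{(i+1)}$ starts at $0$ and then takes successive values $v_1,\dots,v_d$, where $d\le2J_{2^i}(c)$ and $|v_l|\le3\cdot2^i$. Its pairing with a Bessel map $g$ has $q$-variation at most $2(\sum_l|\langle v_l,g\rangle|^q)^{1/q}$. We may bound this either by the corresponding $\ell^2$ sum or by using $|\langle v_l,g\rangle|\le|v_l||g|$. Hence
$$\Gamma_q(c^{(i)}-c^{(i+1)})\lesssim2^i\Phi(J_{2^i}(c)),\qquad\Phi(s)=\min(s^{1/2},\sqrt N s^{1/q}).$$
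Summing over $i$ gives
$$\Gamma_q(c)\lesssim\int_0^\infty\Phi(J_\lambda(c))\,d\lambda\lesssim\sum_{k\ge0}\Phi(2^k)\sigma_{2^k}(c).\tag{4.2}$$

**Step 2: scalar functions.** We use Marcinkiewicz's argument. Split $f$ at height $h=\lambda\sqrt s$. If $J_\lambda(T_tf)\ge s$, then one of the two pieces has $J_{\lambda/2}\ge s/2$. By (1.3),
$$\begin{aligned}s\|\sigma_s(T_tf)\|_2^2&=s\int_0^\infty2\lambda\,|\{J_\lambda(T_tf)\ge s\}|\,d\lambda\\&\lesssim\int_0^\infty\Big(h^{1-p_0}\int_{|f|>h}|f|^{p_0}+h^{1-p_1}\int_{|f|\le h}|f|^{p_1}\Big)dh\lesssim\|f\|_2^2.\end{aligned}$$

**Step 3: vector-valued functions.** Suppose that $c$ has at least $s$ non-overlapping increments larger than $\lambda$. After pairing with $\gamma$, each has modulus at most $\lambda/2$ with probability at most $1-e^{-1/4}\le1/4$. By Markov's inequality, with probability at least $1/2$, at least half of them exceed $\lambda/2$. Thus
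$$\sigma_s(c)^2\le8\,\mathbb E\,\sigma_{s/2}(\langle c,\gamma\rangle)^2.$$
Step 2 and (2.4) now give $\|\sigma_s(c(x))\|_2\lesssim s^{-1/2}\|\mathbf f\|$. Insert this in (4.2). Since
$$\sum_{k\ge0}2^{-k/2}\Phi(2^k)=\sum_{k\ge0}\min(1,\sqrt N\,2^{-k/(2\kappa)})\lesssim\kappa L,$$
we obtain (4.1). $\square$

## 5. Proof of Theorem 3(a)

We divide the scales into $O(N^2)$ intervals, on each of which there is no loss in $N$. By monotone convergence, we may restrict $k$ to a finite interval.

For a family $F=(F_k)$ of functions on a measure space, let $\mathcal N(F)$ denote either $\|V^q(F)\|_2$ or $\sup_\lambda\|\lambda J_\lambda(F)^{1/2}\|_2$. In both cases, for $h$ independent of $k$,
$$\mathcal N\Big(\sum_{i=1}^dF^i\Big)\le d\Big(\sum_i\mathcal N(F^i)^2\Big)^{1/2},\qquad\mathcal N(hF)\le\|h\|_\infty\mathcal N(F),\tag{5.1}$$
$$\mathcal N(F)\le\|V^2(F)\|_2\le2\Big(\sum_k\|F_k\|_2^2\Big)^{1/2}.\tag{5.2}$$
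Put $\ell=\ell_q$ in the first case and $\ell=1$ in the second.

Fix $\varphi\in C_c^\infty([-1,1]^n)$ with integral $1$, and let $\mathsf A_k$ be the multiplier operator with symbol $\hat\varphi(2^k\xi)$. For $\Lambda=\{0\}$, Plancherel gives $\sum_k\|\Pi_kf-\mathsf A_kf\|_2^2\lesssim\|f\|_2^2$. Together with the jump inequality of [JSW], this shows that in both cases
$$\mathcal N(\mathsf A_kf)\lesssim\ell\|f\|_2.\tag{5.3}$$
The same comparison and (4.1) with $N=1$ give $\ell_q\lesssim\kappa$. Letting $k\to\pm\infty$ shows that $\ell_q\ge1$.

### Exceptional scales

For $y\in\mathbb R^n$ put $\iota(y)=(\xi\cdot y)_{\xi\in\Lambda}\in\mathbb T^\Lambda$. Define the open sets
$$E_k=\big\{\theta\in\mathbb T^\Lambda:\ \exists y\in[-2^k,2^k]^n\ \ \forall\xi\in\Lambda,\ \ |e(\theta_\xi)-e(\xi\cdot y)|<1/N\big\}.$$
They increase with $k$, and their Haar measures satisfy $(\pi N)^{-N}\le|E_k|\le1$.

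Call $k$ *exceptional* if at least one of the following holds:

- some distance between points of $\Lambda$ lies in $[2^{-k},2^{3-k}]$;
- $\lfloor\log_2|E_{k+2}|\rfloor\ne\lfloor\log_2|E_k|\rfloor$.

The first condition holds for $O(N^2)$ values of $k$, and the second for $O(NL)$ values. So there are $O(N^2)$ exceptional integers.

**Lemma 6.** *If the integer interval $[a,b]$ contains no exceptional integer, then $\mathcal N((\Pi_kf)_{a\le k\le b})\lesssim\ell\|f\|_2$.*

*Proof.* By hypothesis, $|E_{b+2}|\le2|E_a|$, and no distance in $\Lambda$ lies in $[2^{-b},2^{3-a}]$. Choose a maximal $2^{-b}$-separated subset $\{\xi_j\}$ of $\Lambda$. It is then $2^{3-a}$-separated. Define
$$\hat f_j(\zeta)=\hat f(\xi_j+\zeta)1_{|\zeta|\le2^{1-a}},\qquad F_k(x)=\sum_je(\xi_j\cdot x)\mathsf A_kf_j(x).$$
The balls $B(\xi_j,2^{1-a})$ are disjoint, so $\sum_j\|f_j\|_2^2\le\|f\|_2^2$.

Let $a\le k\le b$. The symbol of $\Pi_k$ vanishes outside these balls. At a point $\xi_j+\zeta$ of the $j$-th ball, it equals $1$ if $|\zeta|\le2^{-k}$ and $0$ if $|\zeta|>2^{1-k}$. It therefore differs from $\hat\varphi(2^k\zeta)$ by $O(\min(|2^k\zeta|,|2^k\zeta|^{-1}))$. By Plancherel and (5.2), it suffices to bound $\mathcal N(F)$.

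For $\theta\in E_a$, choose measurably a witness $y=y(\theta)\in[-2^a,2^a]^n$, for example the first one in a countable dense set. Write $\theta_j=\theta_{\xi_j}$, and give $E_a$ normalized Haar measure. By translation invariance, the family $F_k(x+y(\theta))$ on $\mathbb R^n\times E_a$ has the same value of $\mathcal N$ as $F$. It equals $G_k+G_k'+G_k''$, where
$$\begin{aligned}G_k&=\sum_je(\xi_j\cdot x+\theta_j)\mathsf A_kf_j(x),\\G_k'&=\sum_je(\xi_j\cdot x)\big(e(\xi_j\cdot y)-e(\theta_j)\big)\mathsf A_kf_j(x),\\G_k''&=\sum_je(\xi_j\cdot(x+y))\big(\mathsf A_kf_j(x+y)-\mathsf A_kf_j(x)\big).\end{aligned}$$

By (5.1), (5.3) and the choice of $y$, we have $\mathcal N(G')\lesssim\ell\|f\|_2$. Since $|\hat\varphi(2^k\zeta)(e(\zeta\cdot y)-1)|\lesssim2^{a-k}$, Plancherel in $x$ and (5.2) give $\mathcal N(G'')\lesssim\|f\|_2$.

For $G$ we use an argument modelled on Calderón transference. Let $\Psi$ be $(V^q)^2$ or $\lambda^2J_\lambda$, as appropriate. Tile $\mathbb R^n$ by cubes $Q$ of side $2^b$ with centres $x_Q$, and put
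$$h_{Q,\theta}=\sum_je(\xi_j\cdot x_Q+\theta_j)f_j.$$
For $x\in Q$ we have
$$G_k(x,\theta)=\mathsf A_k(1_{3Q}h_{Q,\theta'})(x),\qquad\theta'=\theta+\iota(x-x_Q).$$
Moreover, $E_a+\iota(x-x_Q)\subset E_{b+1}$ for $x\in Q$, and $E_{b+1}-\iota(x-x_Q)\subset E_{b+2}$ for $x\in3Q$. Change variables, apply (5.3) for fixed $\theta'$, and change variables back:
$$\begin{aligned}\int_Q\int_{E_a}\Psi(G)\,d\theta\,dx&\le\int_{E_{b+1}}\int_Q\Psi\big(\mathsf A_k(1_{3Q}h_{Q,\theta'})\big)\,dx\,d\theta'\\&\lesssim\ell^2\int_{E_{b+1}}\int_{3Q}|h_{Q,\theta'}|^2\,dx\,d\theta'\\&\le\ell^2\int_{E_{b+2}}\int_{3Q}\Big|\sum_je(\xi_j\cdot x+\theta_j)f_j(x)\Big|^2dx\,d\theta.\end{aligned}$$
Sum over $Q$, use Plancherel, and divide by $|E_a|$. Since $|E_{b+2}|\le2|E_a|$, this gives $\mathcal N(G)\lesssim\ell\|f\|_2$. $\square$

### Summing the blocks

We finish as Bourgain did when removing the separation condition. Partition the range of $k$ into exceptional singletons and maximal intervals of non-exceptional integers. This gives $O(N^2)$ consecutive blocks $[a_i,b_i]$. The projections are nested, so for $k\in[a_i,b_i]$,
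$$\Pi_kf=\Pi_{b_i}f+\Pi_kf^i,\qquad f^i=(\Pi_{a_i}-\Pi_{b_i})f.$$
The functions $f^i$ are orthogonal.

Apply (2.2) to the path that equals $\Pi_kf-\Pi_{a_i}f$ on the $i$-th block, and then apply Lemma 6 to each $f^i$. This gives
$$\mathcal N(\Pi_kf)\lesssim\|V^2((\Pi_{a_i}f)_i)\|_2+\ell\Big(\sum_i\|f^i\|_2^2\Big)^{1/2}.$$
The sequence $(\Pi_{a_i}f)_i$ has $O(N^2)$ terms and orthogonal increments. By (2.1), the first term is $O(L\|f\|_2)$. Hence $\mathcal N(\Pi_kf)\lesssim(L+\ell)\|f\|_2$.

The maximal bound follows from $\sup_k|\Pi_kf|\le|\Pi_0f|+V^\infty(\Pi_kf)$. $\square$

## 6. Lower bounds

We may assume $N=P(P+1)/2$ with $P$ large, so that $L\sim\log P$.

### 6.1. A rearranged trigonometric sum

The following is a discrete variant of the examples of Demeter [D] and Karagulyan [Ka]. We will need the fact that it is large on a small set.

List the pairs $1\le k\le l\le P$ as $(k_j,l_j)_{j\le N}$, with $k_j/l_j$ nondecreasing. Put $a_j=1/l_j$, so that $|a|^2\sim L$. Define
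$$S_t(u,v)=\sum_{j\le t}a_je(k_jv-l_ju)\quad(0\le t\le N),$$
$$\Omega=\{(u,v):P^{-1/2}\le v\le P^{-1/4},\ v/2\le u\le v\}.$$

**Lemma 7.** $\int_\Omega\max_t|S_t|^2\gtrsim L^2|a|^2$.

*Proof.* Given $(u,v)\in\Omega$, choose $t$ so that $S_t$ consists of the terms with $k/l\le u/v$. Summing the geometric series in $k$ gives
$$|S_t(u,v)|=\frac1{|e(v)-1|}\Big|\sum_{l\le P}\frac{e(-\{lu/v\}v)-e(-lu)}l\Big|,$$
where braces denote the fractional part.

The first terms in the numerator contribute $(1+O(v))\log P+O(1)$. For the second terms, estimate trivially for $l\le1/u$ and sum by parts for $l>1/u$. This gives
$$\Big|\sum_{l\le P}\frac{e(-lu)}l\Big|\le\log(1/u)+O(1)\le\tfrac12\log P+O(1).$$
Hence $|S_t|\gtrsim L/v$. Finally, $\int_\Omega v^{-2}\,du\,dv\sim L$. $\square$

We transfer this example to $\mathbb Z$ or $\mathbb R$. Take $1,\alpha_1,\alpha_2$ rationally independent, and put $\zeta_j=k_j\alpha_2-l_j\alpha_1$. Choose $d>0$ so that the $\zeta_j$ are $4d$-separated modulo $1$.

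Fix a Schwartz function $w_0$ with $w_0(0)\ne0$ and compactly supported Fourier transform. Let $w$ be $w_0(\cdot/W)$, normalized in $L^2$. For continuous $h$ on $\mathbb T^2$,
$$\int|w(x)|^2h(\alpha_1x,\alpha_2x)\,dx\longrightarrow\int_{\mathbb T^2}h\qquad(W\to\infty),\tag{6.1}$$
as one checks on characters. The parameter $W$ is always chosen last.

For numbers $0<\epsilon_j<d/4$ specified below, set
$$f_j(x)=a_je(\epsilon_jx)w(x),\qquad g_j(x)=e((\zeta_j-\epsilon_j)x).$$
Then $\|\mathbf f\|=|a|$ and
$$\sum_{j\le t}g_j(x)f_j(x)=w(x)S_t(\alpha_1x,\alpha_2x).\tag{6.2}$$
On $\mathbb Z$, for large $W$, Plancherel gives (1.1) with $U=[-d/2,d/2]$ and $A_1=\sqrt2$. By Lemma 7, (6.1) and $S_0=0$, both the maximal function and the diameter of the path (6.2) have $L^2$ norm $\gtrsim L|a|$.

### 6.2. Proof of Theorem 3(b)

On $\mathbb R$, take $\epsilon_j=\frac34\,2^{j-k_0}$ with $k_0$ large. Let $\Lambda=\{\zeta_j-\epsilon_j\}$ and $f=\sum_jg_jf_j$. For large $W$, we have $\|f\|_2=|a|$, and $\Pi_{k_0-t}f$ equals (6.2) for $0\le t\le N$. This gives the lower bound $L$.

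On $\mathbb R^n$, place $\Lambda$ on the first axis and use $w(x_1)\cdots w(x_n)$. The lower bound $\ell_q$ comes from $\Lambda=\{0\}$. $\square$

### 6.3. Proof of Theorem 2(b)

Let $m_H$ be the symbol of the Cesàro average $\mathsf M_Hf(x)=H^{-1}\sum_{0\le y<H}f(x-y)$. It is continuous, $m_H(0)=1$, and $m_H(\epsilon)\to0$ as $H\to\infty$ for $\epsilon\notin\mathbb Z$. We can therefore choose $H_N,\epsilon_N,H_{N-1},\dots,\epsilon_1,H_0$, in this order, so that
$$|m_{H_t}(\epsilon_j)-1_{j\le t}|<1/N\quad\text{for all }t,j.$$
For large $W$, the same inequality holds on $\operatorname{supp}\hat f_j$.

By orthogonality, $\sum_jg_j\mathsf M_{H_t}f_j$ differs from (6.2) by at most $|a|/N$ in $\ell^2$. These errors sum over $t$ to at most $2|a|$. Hence $\mathcal V_\infty\gtrsim L\|\mathbf f\|$. $\square$

### 6.4. Proof of Theorem 1(b)

We need a third-moment version of a theorem of Lewko and Lewko [LL, Theorem 9].

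**Lemma 8.** *For $b\in\mathbb C^N$,*
$$\Big\|V^2\Big(\sum_{j\le t}b_je(\theta_j):0\le t\le N\Big)\Big\|_{L^3(\mathbb T^N)}\lesssim\sqrt{\log L}\,|b|.$$

*Proof.* Let $|b|=1$ and $2N\le2^K<4N$. Starting at $0$, place consecutive intervals $\omega_j$ of lengths
$$2^{-K}(\lfloor2^{K-1}|b_j|^2\rfloor+1)\ge|b_j|^2/2.$$
They fit in $[0,1]$. The partial sums occur, in order, among the values on $2^{-K}\mathbb Z\cap[0,1]$ of
$$X(s)=\sum_jb_je(\theta_j)\frac{|\omega_j\cap[0,s]|}{|\omega_j|}.$$

The squared moduli of the coefficients of $X_I$ sum to at most $2|I|$. For $u\ge1$, put $Y_I=|X_I|1_{|X_I|>u|I|^{1/2}}$. Hoeffding's inequality gives $\|Y_I\|_3\lesssim|I|^{1/2}e^{-cu^2}$.

Decompose a grid interval $I'$ into dyadic intervals $I$ as in (2.1). Then $|X_{I'}|\le Cu|I'|^{1/2}+\sum_IY_I$. Consequently, on the grid,
$$V^2(X)\lesssim u+\sum_{k\le K}\Big(\sum_{I\in\mathcal D_k}Y_I^2\Big)^{1/2}.$$
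By Minkowski's inequality, the $L^3$ norm is $O(u+Le^{-cu^2})$. Take $u=C\sqrt{\log L}$. $\square$

**The operators.** Let $R=\lfloor P^{1/4}\rfloor$. Order the pairs $\tau=(\rho,t)$, with $0\le\rho<R$ and $0\le t\le N$, lexicographically. Set
$$\mu_{\tau,j}=R^{-1/2}e(l_j\rho/R)1_{j\le t}.$$
Choose the $\epsilon_j$ so that $1,\epsilon_1,\dots,\epsilon_N$ are rationally independent. Let $\Delta_j$ be the Fourier projection on $\ell^2(\mathbb Z)$ onto $[\epsilon_j-\delta,\epsilon_j+\delta]$. Here $\delta$, chosen below, is small enough that these intervals are disjoint. Define
$$T_\tau=D\sum_j\mu_{\tau,j}\Delta_j,\qquad D=\frac{L^\eta}{\sqrt{\log L}}.$$

**Verification of (1.2).** For $2\le r\le3$, consider the seminorm $p_r(b)=V^r_\tau(\sum_j\mu_{\tau,j}b_j)$ on $\mathbb C^N$. Apply (2.2) to the $R$ blocks, take the $L^r(\mathbb T^N)$ norm, and use Lemma 8. This gives
$$\|p_r((b_je(\theta_j))_j)\|_{L^2(\mathbb T^N)}\le\beta_r|b|,\qquad\beta_r=CR^{1/r-1/2}\sqrt{\log L}.$$

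The functions $\theta\mapsto p_r((b_je(\theta_j))_j)^2$, for $|b|=1$ and $2\le r\le3$, are bounded and equicontinuous. Weyl equidistribution therefore holds uniformly for them. So there is an $H$ such that
$$\frac1H\sum_{y=1}^Hp_r((b_je(\epsilon_jy))_j)^2\le4\beta_r^2|b|^2\qquad(b\in\mathbb C^N,\ 2\le r\le3).$$

Let $f\in\ell^2(\mathbb Z)$ and $h_j=\Delta_jf$. For $1\le y\le H$, Plancherel gives
$$\|h_j(\cdot+y)-e(\epsilon_jy)h_j\|_2\le2\pi\delta H\|h_j\|_2.$$
Also $p_r(b)\le p_2(b)\le C_N|b|$. Averaging over translations by $y$, we get
$$\|p_r((h_j(x))_j)\|_{\ell^2_x}\le(2\beta_r+2\pi\delta HC_N)\|f\|_2.$$
Choose $\delta$ so that $2\pi\delta HC_N\le\beta_3$. Since $\log R\sim L$, it follows that for all $2<r<3$,
$$B_r\le3D\beta_r\lesssim L^\eta e^{-c(r-2)L}\lesssim_\eta(r-2)^{-\eta}.$$

**The lower bound.** For large $W$,
$$\sum_jg_j(x)T_{(\rho,t)}f_j(x)=DR^{-1/2}w(x)S_t(\alpha_1x-\rho/R,\alpha_2x).$$
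The $R$ sets $\Omega+(\rho/R,0)$ are disjoint in $\mathbb T^2$, and $T_{(0,0)}=0$. By (6.1) and Lemma 7,
$$\liminf_{W\to\infty}\mathcal V_\infty^2\ge\frac{D^2}R\int_{\mathbb T^2}\max_{\rho,t}|S_t(u-\rho/R,v)|^2\,du\,dv\ge D^2\int_\Omega\max_t|S_t|^2\gtrsim D^2L^2\|\mathbf f\|^2.$$
Dividing the $T_\tau$ by a constant depending only on $\eta$ makes $C_1=1$ and completes the proof. $\square$

**Remark.** It is noted in [GZ] that their bound allows a different family of operators for each $j$. In that variant the factor $L^{\eta+1}$ cannot be improved: take $T_{\tau,j}=L^\eta\mu_{\tau,j}\,\mathrm{Id}$ in the last computation. Each of these families satisfies (1.2) with $C_1\lesssim_\eta1$, by (2.2). Thus the gain in Theorem 1 requires a common family, which enters through (2.4).
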